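\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Two-sided RQMG: a multigrid scheme for electronic structure calculations with a size-independent convergence rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A real-space multigrid scheme for the Kohn-Sham equations is presented together with a proof of its convergence. It modifies the Rayleigh quotient multigrid (RQMG) solver of the MIKA package. Each state is penalized for its overlap with all the other states, and the penalty is dropped on the fine levels. In a fixed potential, one V-cycle is shown to reduce the error of the eigenvalue sum by a factor $1-cg$, where $g$ is the gap above the last state. The constant $c$ is independent of the grid spacing, the number of levels, the number of states and their degeneracies, and the coarsest grid may consist of one point. For a stable insulator, the self-consistency iteration with linear mixing and a single V-cycle per potential update is then shown to converge geometrically. The unscreened Coulomb interaction and the local-density approximation are included. The result is local, but the mixing parameter, the rate and the radius of convergence are all independent of the grid and of the size of the supercell.
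\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

First-principles studies of defects, interfaces and nanostructures rest on solving the Kohn-Sham equations of density-functional theory in large supercells. The equations are solved iteratively. The work per iteration is easy to count, but the number of iterations can grow for three separate reasons. Refining the grid causes critical slowing-down. Adding atoms crowds the occupied levels together. Finally, the long range of the Coulomb interaction can make the charge slosh across the cell \cite{kerker}.

Multigrid methods address the first of these problems. In the RQMG method of Mandel and McCormick \cite{mandel}, every correction is chosen to lower the Rayleigh quotient of the finest grid, whichever level it comes from. Heiskanen {\em et al.} \cite{heiskanen} extended the method to many states by penalizing the overlap of each state with the lower ones, and Torsti {\em et al.} \cite{torsti} built the MIKA package on it. They alternate one V-cycle with one potential update, report about one decade of accuracy per iteration, and argue that arbitrarily coarse grids are permissible. Their evidence is numerical.

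The existing theory covers separate parts of this scheme. For a single eigenpair, Cai, Mandel and McCormick \cite{cai} proved local convergence of the RQMG V-cycle and global convergence of its full multigrid version, and Chan and Sharapov \cite{chan} analyzed related subspace corrections. An algebraic version for several eigenpairs was tested by Hetmaniuk \cite{hetmaniuk}. The convergence proofs of Refs.~\cite{he,liang} for several eigenpairs need a sufficiently fine coarse grid. Preconditioned block iterations have grid-independent rates \cite{knyazev,kn,ovtchinnikov}, but these results concern a fixed potential.

For the nonlinear problem, Schneider {\em et al.} \cite{schneider} obtained local rates for direct minimization that are uniform in the discretization of a given system. A recent multilevel minimization method has a global convergence proof of Zoutendijk type \cite{elshiaty}. Linear mixing has been analyzed for a given discrete system with exact diagonalization at each step \cite{liu,ckl}. Levitt \cite{levitt} treated a small defect in an infinite crystal, at finite temperature, with exact eigenstates and without exchange and correlation. Linear response theory suggests that insulators should be free of sloshing \cite{lin,cl}. We know of no proof that covers the iteration as it is actually run, with unconverged states, uniformly in both the grid and the system size.

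We give such a proof for a modified MIKA scheme. The main modification is to make the penalty two-sided. Each state then becomes the approximate ground state of an operator with a gap, however close its neighbors are. Theorem 1 gives the uniform rate of the V-cycle, and Theorem 2 that of the complete self-consistency iteration.

\section{Numerical Methods}
\label{sec:methods}

\subsection{The scheme}

We use atomic units and a periodic cubic supercell of side $L\ge1$, covered by $N$ points with spacing $h$. Wave functions are real, and each of the $k<N$ states holds one electron. (Double occupancy only rescales the interaction.) The product $\langle u|v\rangle$ and the $L^r$ norms $\|u\|_r$ carry the weight $h^3$, and $\|u\|=\|u\|_2$. With $\nabla$ the forward difference, we put
\begin{equation}
\|u\|_+^2=\|\nabla u\|^2+\|u\|^2
\end{equation}
and denote the dual norm by $\|\cdot\|_-$. For a block of vectors, the squared norms of the columns are added. The kinetic energy $T$ is the standard central difference approximation to $-\frac12\nabla^2$ of any fixed order, so that $\frac12\|\nabla u\|^2\le\langle u|T|u\rangle\le C\|\nabla u\|^2$.

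The grids have spacings $h,2h,4h,\dots$ and are connected by trilinear prolongation. A search vector $d$ is the hat function of one point of one grid, prolonged to the finest grid. A relaxation step replaces $u$ by the minimizer of a given functional in the plane spanned by $u$ and $d$. We call a level {\em fine} if its spacing is at most $h_0$, and {\em coarse} otherwise. The length $h_0$ is fixed in Theorem 1 and does not depend on the gap. We assume that $h\le h_0$ and that some level has its spacing in $(h_0/2,h_0]$. The hierarchy may stop there or continue down to a single point.

A cycle for the Hamiltonian $H$ starts with a subspace rotation. This gives orthonormal vectors $U=(u_1,\dots,u_k)$ with $\langle u_i|H|u_j\rangle=\theta_j\delta_{ij}$ and $\theta_1\le\dots\le\theta_k$. Let $P$ be the projector on their span and $\Pi_j=P-|u_j\rangle\langle u_j|$. These projectors stay fixed during the cycle. We use the functionals
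\begin{equation}
\label{functional}
\rho(u)=\frac{\langle u|H|u\rangle}{\langle u|u\rangle},\qquad
J_j^{q}(u)=\rho(u)+q\,\frac{\|\Pi_ju\|^2}{\|u\|^2},\qquad q=2(\theta_k-\theta_1+1).
\end{equation}
In Refs.~\cite{heiskanen,torsti} the penalty contains only the states below $j$. Here it contains all states except $j$, like the constraints in band-by-band minimization \cite{payne}. Each $u_j$ is updated independently of the others, in three stages.
\begin{enumerate}
\item On the way down, $\rho$ is relaxed once at every point of every fine level.
\item On the coarse levels, $J_j^q$ is relaxed any number of times.
\item On the way up, $\rho$ is again relaxed once at every point of every fine level.
\end{enumerate}
The resulting vectors $u_j'$ span the new subspace. We also consider an {\em extended} cycle, in the manner of Ref.~\cite{knyazev}. Its new subspace is spanned by the $k$ lowest Ritz vectors in the joint span of the $u_j$, the results of stage 1, and the $u_j'$.

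Both functionals in Eq.~(\ref{functional}) are Rayleigh quotients. Each step therefore requires only a quadratic equation, whose coefficients are evaluated on the level concerned with the Galerkin operators \cite{mandel,heiskanen}. For a local potential and a bounded number of passes, a cycle costs $O(Nk^2)$ operations, as does one orthogonalization.

The Kohn-Sham Hamiltonian at the density $n$ is
\begin{equation}
H[n]=T+W_{\rm ion}+v_H[n]+v_{xc}(n).
\end{equation}
Here $v_H[n]$ is the solution with zero mean of $2Tv_H=4\pi(n-\bar n)$, and the bar denotes the mean. The density of a matrix $\gamma$ is $n_\gamma(x)=h^{-3}\gamma(x,x)$. In step $t$ of the self-consistency iteration, one cycle of either kind for $H_t=H[n_t]$ turns the projector $P_t$ into $P_{t+1}$. The density is then mixed:
\begin{equation}
\label{mixing}
n_{t+1}=(1-\beta)\,n_t+\beta\,n_{P_{t+1}} .
\end{equation}

\subsection{Convergence results}

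Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $H$. We measure the error of a subspace by
\begin{equation}
\eps=\sum_{j=1}^k(\theta_j-\lambda_j),
\end{equation}
in which every term is nonnegative. We call $H=T+W+w$ {\em admissible} with the bound $M$ if $W$ is a symmetric matrix, $w$ is a local potential, and
\begin{equation}
\label{admissible}
\sum_z(1+|z|^2)\max_x|W(x,x+z)|\le M,\qquad
\langle u|\,|w|\,|u\rangle\le\tfrac14\|u\|_+^2\ \text{ for all }u,\qquad \lambda_k\le M .
\end{equation}
The sum runs over the shortest periodic displacements. The first condition holds for bounded local potentials and for nonlocal pseudopotentials with bounded kernels of finite range. The term $w$ will be the deviation from the self-consistent potential.

\medskip\noindent
{\bf Theorem 1.} {\em There are $h_0>0$ and $c_0>0$, depending only on $M$ and the order of $T$, such that the following holds for every admissible $H$ and every $0<g\le1$.

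(a) If $\lambda_{k+1}-\lambda_k\ge g$ and $\eps\le c_0g^7$, the vectors $u_j'$ are linearly independent, and the error of their span satisfies
\begin{equation}
\label{rate}
\eps'\le(1-c_0g)\,\eps .
\end{equation}

(b) If $\theta_k\le\min(\lambda_{k+1}-g,\,M+1)$, the extended cycle preserves this condition and satisfies Eq.~(\ref{rate}), however large $\eps$ is. For $k=1$ the same is true without the extension.}
\medskip

Part (b) is the RQMG counterpart of the known bounds for preconditioned block iterations \cite{kn,ovtchinnikov}.

For the nonlinear problem, let $n_*=n_{P_*}$ be a self-consistent density, where $P_*$ projects on the $k$ lowest eigenvectors of $H_*=H[n_*]$. We make three assumptions, with $g,s\in(0,1]$.

\smallskip
(A1) {\em Gap.} We have $H_*=T+W$ with $W$ as in Eq.~(\ref{admissible}). The eigenvalues of $H_*$ satisfy $\lambda_k\le M-1$ and $\lambda_{k+1}-\lambda_k\ge g$.

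\smallskip
(A2) {\em Exchange and correlation.} There is a function $f$ with $|f|\le M$ such that, at every grid point,
\[
|v_{xc}(n_*+m)-v_{xc}(n_*)-fm|\le Mm^2\quad\text{whenever } n_*+m\ge0 .
\]
We write $Km=v_H[m]+fm$.

\smallskip
(A3) {\em Stability.} Let $X$ be any matrix with $X=(1-P_*)XP_*$, and let $X_{ai}$, $i\le k<a$, be its elements in the eigenbasis of $H_*$. With $m_X$ the density of $X+X^T$,
\begin{equation}
\Omega(X)+\tfrac12\langle m_X|Km_X\rangle\ge s\,\Omega(X),\qquad
\Omega(X)=\sum_{a,i}(\lambda_a-\lambda_i)X_{ai}^2 .
\end{equation}
The left-hand side is the second-order change of the total energy. Thus (A3) is a quantitative form of the usual condition for a nondegenerate minimum \cite{ckl}.

Density changes with zero mean are measured by
\begin{equation}
\dn{m}=\langle m|v_H[m]\rangle^{1/2}+\|m\|_2+\|m\|_3 .
\end{equation}
Let $\eps_t$ be the error of $P_t$ for the Hamiltonian $H_t$.

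\medskip\noindent
{\bf Theorem 2.} {\em Assume (A1)--(A3). There are positive constants $\beta_0$, $c$ and $C$, depending only on $M$, $g$, $s$ and the order of $T$, with the following property. Let $0<\beta\le\beta_0$, and let $n_0\ge0$ be a density of $k$ electrons with
\[
e_0:=\eps_0+\dn{n_0-n_*}^2\le c\beta^2 .
\]
Then for all $t\ge0$,
\begin{equation}
\label{main}
\eps_t+\dn{n_t-n_*}^2+\tr H_*(P_t-P_*)\le C\,(1-s\beta/2)^t\,e_0 .
\end{equation}}

None of the constants depends on $h$, $L$, $k$ or the number of levels.

In the proofs, $c$ and $C$ denote positive constants that may change from line to line. In Secs.~\ref{sec:fine} and \ref{sec:states} they depend only on $M$ and the order of $T$. The scheme is unaffected by a constant shift of $H$, so we add $M+1$ to all Hamiltonians. Then
\begin{equation}
\label{coercive}
\tfrac14\|u\|_+^2\le\langle u|H|u\rangle\le C\|u\|_+^2 ,
\end{equation}
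and the Ritz values in Theorem 1 are at most $\Lambda=2M+2$.

\subsection{Relaxation on the fine levels}
\label{sec:fine}

Let $d_1,d_2,\dots$ be the hat functions of all the fine levels, normalized by $\|\nabla d_i\|=1$. In this subsection the constants are also independent of $h_0\le\frac14$. The first lemma is a version of standard multilevel estimates \cite{xu,oswald}.

\medskip\noindent
{\bf Lemma 1.} {\em (i) For every coefficient vector $\alpha$, with Euclidean norm $|\alpha|$, we have $\|\sum\alpha_id_i\|\le Ch_0|\alpha|$ and $\|\sum\alpha_id_i\|_+\le C|\alpha|$.

(ii) The matrix with elements $|\langle d_i|H|d_l\rangle|+\langle d_i|d_l\rangle$ has operator norm at most $C$.

(iii) Every vector $r$ satisfies $\|r\|_-^2\le Ch_0^{-2}\sum_i\langle r|d_i\rangle^2$.}
\medskip

{\em Proof.} A hat of height one on the grid with spacing $\eta$ has squared norm of order $\eta^3$, and its gradient has squared norm of order $\eta$. At most eight hats of one level overlap. That level therefore contributes at most $C\eta|\alpha|$ to $\|\sum\alpha_id_i\|$. Summing over $\eta$ gives the first bound in (i).

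Next take two hats of height one, with spacings $\eta\ge\eta'$. The operator $T$ maps the first to a function of size at most $C/(\eta h)$, supported within a distance $Ch$ of the planes where that hat has kinks. These slabs meet the support of the second hat in a volume at most $Ch\eta'^2$. After normalization, $|\langle d_i|T|d_l\rangle|\le C(\eta'/\eta)^{3/2}$. Each wide hat couples to at most $C(\eta/\eta')^2$ narrow ones, and each narrow hat to at most $C$ wide ones. By the Schur test, this block of the matrix of absolute values has norm at most $C(\eta'/\eta)^{1/2}$. The bound is summable over the level difference. This proves (ii) for $T$, and with it the second bound in (i).

Since $d_i\ge0$, the contribution of $w$ to the bilinear form in (ii) is at most $\frac14\|\sum|\alpha_i|d_i\|_+\|\sum|\alpha_l'|d_l\|_+$. The contributions of $W$, the shift and the overlaps are at most $C\|\sum|\alpha_i|d_i\|\,\|\sum|\alpha_l'|d_l\|$. Thus (ii) follows from (i).

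For (iii), identify a grid function $v$ with its trilinear interpolant. This changes its norms only by bounded factors. Let $Q_\eta$ be the $L^2$ projection on the trilinear functions with spacing $\eta$. It reproduces constants and satisfies $\|(1-Q_\eta)\phi\|\le\min(\|\phi\|,C\eta^2\|\phi\|_{\dot H^2})$. Let $v_l$ be the part of $v$ with wave numbers in $[2^l,2^{l+1})$. Then
\[
\eta^{-1}\|(1-Q_\eta)v\|\le C\sum_l\min\big(2^l\eta,(2^l\eta)^{-1}\big)\,2^l\|v_l\| .
\]
Young's convolution inequality gives $\sum_\eta\eta^{-2}\|(1-Q_\eta)v\|^2\le C\|\nabla v\|^2$. Write $v$ as its projection on the last fine level plus the differences $(Q_\eta-Q_{2\eta})v$ on the finer levels. Expanding these pieces in hats gives $v=\sum\alpha_id_i$ with $|\alpha|^2\le Ch_0^{-2}\|v\|_+^2$. Now (iii) follows by duality. $\square$

The second lemma describes stages 1 and 3. It does not require the vector to be close to an eigenvector.

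\medskip\noindent
{\bf Lemma 2.} {\em Let $h_0$ be sufficiently small. Suppose that $\|u\|=1$ and $\theta=\rho(u)\le\Lambda$, and put $r=(H-\theta)u$. One relaxation of $\rho$ along every $d_i$, in any order, produces a vector $u+x$ with $\|x\|\le\frac12$. The gain $G=\theta-\rho(u+x)$ satisfies
\begin{equation}
\label{leg}
G\ge ch_0^2\|r\|_-^2,\qquad \|x\|_+^2\le CG,\qquad \|x\|^2\le Ch_0^2G,\qquad -\langle r|x\rangle\ge cG .
\end{equation}}

{\em Proof.} For small $h_0$ we have $\frac18\le\langle d_i|H-\sigma|d_i\rangle\le C$ whenever $0\le\sigma\le\Lambda$. The minimizer is therefore never parallel to $d_i$. The iterates can be written as $u^{(i)}=u+x^{(i)}$ with $x^{(i)}=\sum_{l\le i}\alpha_ld_l$. Put $\rho_i=\rho(u^{(i)})$. By optimality, $(H-\rho_i)u^{(i)}$ is orthogonal to both $u^{(i)}$ and $d_i$. Hence
\begin{align}
(\rho_{i-1}-\rho_i)\,\|u^{(i-1)}\|^2&=\alpha_i^2\,\langle d_i|H-\rho_i|d_i\rangle, \label{gainid}\\
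\langle r|d_i\rangle&=(\rho_i-\theta)\langle u|d_i\rangle-\langle d_i|H-\rho_i|x^{(i)}\rangle . \label{resid}
\end{align}
Since $G\le\Lambda$, summing Eq.~(\ref{gainid}) and using Lemma 1(i) gives $|\alpha|^2/8\le\Lambda(2+Ch_0^2|\alpha|^2)$. For small $h_0$ this implies $|\alpha|^2\le32\Lambda$, and then $\|x^{(i)}\|\le\frac12$ for every $i$. Equation (\ref{gainid}) now gives $c|\alpha|^2\le G\le C|\alpha|^2$. The second and third bounds in Eq.~(\ref{leg}) follow from Lemma 1(i).

By duality, Lemma 1(i) also gives $\sum_i\langle u|d_i\rangle^2\le C$. Equation (\ref{resid}) and Lemma 1(ii) then yield
\[
\sum_i\langle r|d_i\rangle^2\le CG^2+C|\alpha|^2\le CG .
\]
The first bound follows from Lemma 1(iii). Finally,
\[
-2\langle r|x\rangle=G\|u+x\|^2+\langle x|H-\theta|x\rangle\ge G/4-\Lambda Ch_0^2G\ge G/8 . \qquad\square
\]

\subsection{Separation of the states}
\label{sec:states}

Let $R$ be the block of the residuals $r_j=(H-\theta_j)u_j$, which are orthogonal to $U$. Since $\theta_k\le\Lambda$, we have $\|Pv\|_+\le C\|v\|$. Thus $P$ is bounded in both norms $\|\cdot\|_\pm$. Let $\bar P$ project on the $k$ lowest eigenvectors of $H$. The first part of the next lemma is a form of Lehmann's bound \cite{lehmann}. We write $\|\cdot\|_F$ for the Frobenius norm.

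\medskip\noindent
{\bf Lemma 3.} {\em Let $\theta_k\le\Lambda$ and $0<g\le1$.

(i) If $\theta_k\le\lambda_{k+1}-g$, then $\eps\le C\|R\|_-^2/g$.

(ii) If $\lambda_{k+1}-\lambda_k\ge g$, then $\|R\|_-^2+\|\bar P(1-P)\|_F^2\le C\eps/g$.}
\medskip

{\em Proof.} Consider first a self-adjoint operator $S$ with increasing eigenvalues $\sigma_j$. Let $V$ be a block of $k$ orthonormal Ritz vectors, with Ritz values $\vartheta_j$ and residuals $\hat r_j$. Take $\vartheta_k<\nu<\sigma_{k+1}$, and put $D={\rm diag}(\nu-\vartheta_j)$ and $Z=(\nu-S)VD^{-1/2}$. Then $Z^T(\nu-S)^{-1}Z=1$, so the Ritz values of $(\nu-S)^{-1}$ on the span of $Z$ are the reciprocals of the eigenvalues of $Z^TZ$. The $k$ largest eigenvalues of $(\nu-S)^{-1}$ are $1/(\nu-\sigma_j)$, $j\le k$. By the min-max principle, $\tr Z^TZ\ge\sum_{j\le k}(\nu-\sigma_j)$. Since $(\nu-S)V=VD-(\hat r_1,\dots,\hat r_k)$, this reads
\[
\sum_{j\le k}(\vartheta_j-\sigma_j)\le\sum_{j\le k}\frac{\|\hat r_j\|^2}{\nu-\vartheta_j}.
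\]
We apply this to $S=-H^{-1}$ in the inner product $\langle u|H|v\rangle$, with $\nu=-1/(\theta_k+g/2)$. Here $\vartheta_j=-1/\theta_j$ and $\hat r_j=\theta_j^{-3/2}H^{-1}r_j$. Moreover, $\nu-\vartheta_j\ge cg$ and $\vartheta_j-\sigma_j\ge(\theta_j-\lambda_j)/\Lambda^2$. Together with Eq.~(\ref{coercive}) this proves (i).

For (ii) put $\mu=\lambda_k+g/2$. Then $|H-\mu|\ge g/2$ and $H\le|H-\mu|+\mu$, so
\begin{equation}
\label{absH}
\langle v|\,|H-\mu|\,|v\rangle\ge cg\|v\|_+^2 .
\end{equation}
Since $\tr P=\tr\bar P$,
\[
\eps=\tr|H-\mu|\big[(1-\bar P)P(1-\bar P)+\bar P(1-P)\bar P\big].
\]
Hence $\|(1-\bar P)U\|_+^2+\|\bar P(1-P)\|_F^2\le C\eps/g$. The bound on $R$ follows from
\[
R=(1-P)H(1-\bar P)U+(1-P)\bar P\,(H\bar P)U . \qquad\square
\]

{\em Proof of Theorem 1.} Let $x_j$ and $G_j$ be the correction and the gain of state $j$ in stage 1. We fix $h_0$ so small that Lemma 2 applies and that its third bound gives $4q\|x\|^2\le G/2$. This is possible because $q\le2\Lambda+2$. From now on the constants may depend on this $h_0$, and
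\begin{equation}
\label{sumG}
\sum_jG_j\ge c\|R\|_-^2 .
\end{equation}

We begin with (b). Put $z_j=(1-P)x_j$. For any $\alpha$, the vectors $u_j+\alpha z_j$ lie in the extended space, and their Gram matrix is at least the identity. As $H>0$, the sum of their Ritz values is at most
\[
\sum_j\langle u_j+\alpha z_j|H|u_j+\alpha z_j\rangle\le\sum_j\big(\theta_j-c\alpha G_j+C\alpha^2G_j\big)\qquad(\alpha>0),
\]
by Lemma 2. Choosing $\alpha$ to be a small constant gives $\eps'\le\eps-c\|R\|_-^2$. Lemma 3(i) turns this into Eq.~(\ref{rate}). No Ritz value increases, because the extended space contains $U$. For $k=1$ the penalty vanishes and every step lowers $\rho$, so $\eps'\le\eps-G_1$ already in the ordinary cycle.

For (a) we may assume $\theta_k\le\lambda_k+g/2$. By Lemma 3(ii), both $\|R\|_-$ and $\|\bar P(1-P)\|_F$ are at most $C\sqrt{c_0}\,g^3$. The proof has three steps.

{\em Step 1: half of the penalty survives the cycle.} We have $\Pi_ju_j=0$ and $\|u_j+x_j\|\ge\frac12$. After stage 1, therefore,
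\[
J_j^q\le\theta_j-G_j+4q\|x_j\|^2\le\theta_j-G_j/2 .
\]
Stage 2 does not increase $J_j^q$. This is the only property of the coarse levels that we use. Let $v$ be the normalized result of stage 2. Since $\rho(v)\le\Lambda$, Lemma 2 applies to stage 3, with a correction $x'$ and a gain $G'$. The normalized vector along $v+x'$ is within $2\|x'\|$ of $v$. Its penalty with the weight $q/2$ is thus at most $q\|\Pi_jv\|^2+4q\|x'\|^2\le q\|\Pi_jv\|^2+G'$. It follows that
\begin{equation}
\label{half}
J_j^{q/2}(u_j')\le J_j^q(v)\le\theta_j-G_j/2 .
\end{equation}

{\em Step 2: the corrections are small.} Put $\hat H_j=H+\frac q2\Pi_j-\theta_j$, so that $\hat H_ju_j=r_j$. Split a vector $y\perp u_j$ as $y=p+z$, with $p=\Pi_jy$ and $z\perp U$. The choice of $q$ gives $\langle p|\hat H_j|p\rangle\ge\|p\|^2$. Also $|\langle p|H|z\rangle|\le\|R\|_-\|p\|\,\|z\|_+$. Hence
\begin{equation}
\label{split}
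\langle y|\hat H_j|y\rangle\ge\tfrac12\|p\|^2+\langle z|H-\theta_j|z\rangle-2\|R\|_-^2\|z\|_+^2 .
\end{equation}
On the range of $1-\bar P$ we have $H-\theta_j\ge cgH$. On the range of $\bar P$ we have $H-\theta_j\ge-\Lambda$, and $\|\bar Pz\|_+\le C\|\bar P(1-P)\|_F\|z\|$. For small $c_0$, Eq.~(\ref{split}) therefore yields
\begin{equation}
\label{gapj}
\langle y|\hat H_j|y\rangle\ge cg\|y\|_+^2 .
\end{equation}
This is where the two-sided penalty is needed. Without the upper states in $\Pi_j$, the gap $g$ would be replaced by the distance from $\theta_j$ to the next level.

Write the normalized $u_j'$ as $\xi u_j+y$ with $y\perp u_j$. Equation (\ref{half}) gives $2\xi\langle r_j|y\rangle+\langle y|\hat H_j|y\rangle\le0$. By Eq.~(\ref{gapj}), $\|y\|_+\le C\|r_j\|_-/g$, and so $|\xi|\ge\frac12$. We may thus rescale $u_j'$ to $u_j+y_j$, with $y_j\perp u_j$ and $\|y_j\|_+\le C\|r_j\|_-/g$. Put $z_j=(1-P)y_j$. Since $\|u_j+y_j\|\ge1$, Eqs.~(\ref{half}) and (\ref{split}) give
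\begin{equation}
\label{model}
2\langle r_j|z_j\rangle+\langle z_j|H-\theta_j|z_j\rangle\le-G_j/2+2\|R\|_-^2\|z_j\|_+^2 .
\end{equation}

{\em Step 3: the gains add up.} Let $\zeta=\|R\|_-/g$. The new block is $U(1+\Gamma)+Z$, where $Z=(z_1,\dots,z_k)$ and $\|\Gamma\|_F+\|Z\|_+\le C\zeta$. For small $c_0$ it has full rank. It has the same span as $U+\tilde Z$, where $\tilde Z=Z(1+\Gamma)^{-1}$ satisfies $\|\tilde Z-Z\|_+\le C\zeta^2$. With $\Theta={\rm diag}(\theta_j)$, the sum of the new Ritz values is
\[
\tr\,(1+\tilde Z^T\tilde Z)^{-1}\big(\Theta+R^T\tilde Z+\tilde Z^TR+\tilde Z^TH\tilde Z\big)
=\tr\Theta+\sum_j\big[2\langle r_j|z_j\rangle+\langle z_j|H-\theta_j|z_j\rangle\big]+O(\zeta^3).
\]
In estimating the remainder, $\Theta$ enters only through its operator norm, which is at most $\Lambda$. All other factors enter through their block norms. No factor $k$ therefore appears. Equations (\ref{sumG}) and (\ref{model}) give
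\[
\eps'\le\eps-c\|R\|_-^2+C\|R\|_-^3/g^3 .
\]
For small $c_0$ the last term is at most half of the preceding one. Lemma 3(i), applied with $g/2$, completes the proof. $\square$

\subsection{Self-consistency}

From here on the constants may also depend on $g$ and $s$. We use the Sobolev inequalities
\begin{equation}
\label{sobolev}
\|\phi-\bar\phi\|_6\le C\|\nabla\phi\|,\qquad \|u\|_r\le C\|u\|_+\quad(2\le r\le6).
\end{equation}
The first is scale invariant on a cubic cell, and the second follows from it for $L\ge1$. Both pass to grid functions by trilinear interpolation. For $m$ with zero mean, $\langle m|v_H[m]\rangle^{1/2}$ is comparable to $\sup_\phi\langle m|\phi\rangle/\|\nabla\phi\|$, and also to $\|\nabla v_H[m]\|$.

We also need the bound $n_*\le C$. Any unit vector $u$ in the range of $P_*$ has $\|(1+T)u\|\le C$ by (A1). Expansion in plane waves with wave vectors ${\bf G}$ gives $u(x)^2\le CL^{-3}\sum_{\bf G}(1+|{\bf G}|^2)^{-2}\le C$. The maximum of $u(x)^2$ over such $u$ is $n_*(x)$.

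As in the optimal damping algorithm \cite{oda}, we regard mixed densities as densities of ensembles. An ensemble is a symmetric matrix with $0\le\gamma\le1$ and $\tr\gamma=k$. In blocks with respect to $P_*$ and $1-P_*$, we write
\begin{equation}
\gamma=\begin{pmatrix}1-A&X^T\\X&B\end{pmatrix},\qquad
\tau(\gamma)=\tr H_*(\gamma-P_*),\qquad n_\gamma-n_*=m_1(\gamma)+m_2(\gamma).
\end{equation}
Here $m_1=m_X$ and $m_2=n_B-n_A$. Both have zero mean.

The next lemma is the reason why the charge does not slosh. It combines an operator inequality of Bach {\em et al.} \cite{bach} with the $f$-sum rule behind Penn's estimate of the dielectric constant \cite{penn}. Related bounds for infinite crystals appear in Refs.~\cite{cdl,cl}.

\medskip\noindent
{\bf Lemma 4.} {\em Every ensemble satisfies $\Omega(X)\le\tau$, $\dn{m_1}\le C\sqrt\tau$ and $\dn{m_2}\le C\tau$.}
\medskip

{\em Proof.} The blocks $A$ and $B$ are nonnegative and have equal traces. With $\mu=\lambda_k+g/2$ we thus have $\tau=\tr|H_*-\mu|(A+B)$. Expand $A$ and $B$ in their eigenvectors and use Eqs.~(\ref{absH}) and (\ref{sobolev}). This gives
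\begin{equation}
\label{nAB}
\|n_A\|_r+\|n_B\|_r\le C\tau\qquad(1\le r\le3).
\end{equation}
Since $\langle m_2|\phi\rangle\le\|m_2\|_{6/5}\|\phi-\bar\phi\|_6$, the bound on $m_2$ follows.

The diagonal blocks of $\gamma^2\le\gamma$ give $X^TX\le A$ and $XX^T\le B$. Therefore
\[
\Omega(X)=\tr|H_*-\mu|(X^TX+XX^T)\le\tau .
\]
In terms of the occupied eigenvectors $\psi_i$ we have $m_1=2\sum_i\psi_i\,X\psi_i$, and so
\begin{equation}
\label{pointwise}
m_1^2\le4n_*\,n_{XX^T}\le Cn_B .
\end{equation}
Equation (\ref{nAB}) with $r=1$ and $r=3/2$ then bounds $\|m_1\|_2$ and $\|m_1\|_3$ by $C\sqrt\tau$.

For the Coulomb norm, let $\phi$ be a local potential with matrix elements $\phi_{ai}$. The sum rule on the grid reads
\begin{equation}
\label{sumrule}
\sum_{a,i}(\lambda_a-\lambda_i)\phi_{ai}^2=\tr P_*(\phi H_*\phi-H_*\phi^2)
=-\frac12\sum_{x,y}P_*(x,y)H_*(x,y)\big[\phi(x)-\phi(y)\big]^2 .
\end{equation}
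Now $|P_*(x,y)|\le h^3\max n_*$ and $\|\phi(\cdot+z)-\phi\|\le|z|\,\|\nabla\phi\|$. Moreover, $\sum_z|z|^2\max_x|H_*(x,x+z)|\le C$. The sum (\ref{sumrule}) is thus at most $C\|\nabla\phi\|^2$. Since $\lambda_a-\lambda_i\ge g$, the Cauchy-Schwarz inequality gives
\[
\langle\phi|m_1\rangle=2\sum_{a,i}\phi_{ai}X_{ai}\le C\sqrt{\Omega(X)}\,\|\nabla\phi\| . \qquad\square
\]

By (A2), the change of the potential caused by a density change $m$ is $w=Km+\omega$, with $|\omega|\le Mm^2$. For $m'$ with zero mean, the H\"older inequality and Eq.~(\ref{sobolev}) give
\begin{equation}
\label{potential}
|\langle Km|m'\rangle|\le C\dn{m}\,\dn{m'},\qquad
|\langle\omega|m'\rangle|\le C\dn{m}^2\dn{m'},\qquad
\langle u|\,|w|\,|u\rangle\le C\big(\dn m+\dn m^2\big)\|u\|_+^2 .
\end{equation}
In the last bound, the three parts of $w$ contribute $\|v_H[m]\|_6\|u\|_{12/5}^2$, $M\|m\|_2\|u\|_4^2$ and $M\|m\|_3^2\|u\|_6^2$.

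\medskip
{\em Proof of Theorem 2.} Put $\gamma_0=P_*$ and $\gamma_{t+1}=(1-\beta)\gamma_t+\beta P_{t+1}$. These ensembles are used only in the proof. By Eq.~(\ref{mixing}),
\[
n_t=n_{\gamma_t}+b_t,\qquad b_t=(1-\beta)^t(n_0-n_*).
\]
We define
\begin{equation}
F(\gamma)=\tau(\gamma)+\tfrac12\langle m_1(\gamma)|Km_1(\gamma)\rangle,\qquad
F_t=F(\gamma_t),\qquad e_t=F_t+\eps_t+\dn{b_t}^2 .
\end{equation}
At $t=0$ this agrees with the $e_0$ of the theorem. Lemma 4 and (A3) give $s\tau\le F\le C\tau$. We analyze one step under the assumption that $e=e_t$ is below a sufficiently small constant $\delta$.

{\em Step 1: preliminary bounds.} Lemma 4 gives $\dn{n_t-n_*}\le C\sqrt e$. Put $w_t=H_t-H_*$. By Eqs.~(\ref{coercive}) and (\ref{potential}),
\[
(1-C\sqrt e)H_*\le H_t\le(1+C\sqrt e)H_* .
\]
By the min-max principle and Eq.~(\ref{potential}), $H_t$ is admissible and has a gap of at least $g/2$. Theorem 1 therefore applies to either kind of cycle. The error of $P_{t+1}$ for $H_t$ is at most $(1-\kappa)\eps_t$, with $\kappa=c_0g/4$.

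Consider the affine function
\[
\Phi_t(\gamma)=\tr H_t(\gamma-P_*)=\tau(\gamma)+\langle w_t|m_1(\gamma)+m_2(\gamma)\rangle .
\]
Its minimum over the ensembles is attained at the exact projector $\bar P_t$ of $H_t$, and is at most $\Phi_t(P_*)=0$. Lemma 4 and Eq.~(\ref{potential}) give
\[
\Phi_t(\gamma)\ge\tau-C\sqrt e\,(\sqrt\tau+\tau)\ge\tau/2-Ce .
\]
Both $\Phi_t(P_t)$ and $\Phi_t(P_{t+1})$ are at most $\eps_t$. Hence $\tau\le Ce$ for $P_t$, $P_{t+1}$ and $\gamma_{t+1}$. It follows that $\dn{n_{t+1}-n_*}\le C\sqrt e$. The same argument for $\Phi_{t+1}$ then gives $\tau(\bar P_{t+1})\le Ce$.

{\em Step 2: the error of the states.} We have
\[
\eps_{t+1}=\Phi_t(P_{t+1})-\Phi_t(\bar P_{t+1})+\langle w_{t+1}-w_t|\,n_{P_{t+1}}-n_{\bar P_{t+1}}\rangle .
\]
The first difference is at most $(1-\kappa)\eps_t$. In the last term the density difference has norm at most $C\sqrt e$, and $\dn{n_{t+1}-n_t}\le C\beta\sqrt e$. By Eq.~(\ref{potential}),
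\begin{equation}
\label{epsrec}
\eps_{t+1}\le(1-\kappa)\eps_t+C_1\beta e+C_1e^{3/2}.
\end{equation}

{\em Step 3: the error of the density.} Put $\ell(\gamma)=\tau(\gamma)+\langle m_1(\gamma_t)|Km_1(\gamma)\rangle$. Since $F$ is quadratic,
\begin{equation}
\label{Fstep}
F_{t+1}\le F_t+\beta\,[\ell(P_{t+1})-\ell(\gamma_t)]+C\beta^2e .
\end{equation}
For ensembles with $\tau\le Ce$, Lemma 4 and Eq.~(\ref{potential}) give
\begin{equation}
\label{Phiell}
|\Phi_t(\gamma)-\ell(\gamma)|\le C\sqrt e\,\dn{b_t}+Ce^{3/2}.
\end{equation}
Let $A$, $B$ and $X$ be the blocks of $\gamma_t$, and put $\xi=1-s$. We compare $P_{t+1}$ with
\[
\tilde\gamma=\begin{pmatrix}1-\xi^2A&\xi X^T\\ \xi X&\xi^2B\end{pmatrix}.
\]
This matrix is an ensemble. Indeed, its trace is $k$, and
\[
\tilde\gamma\ge{\rm diag}(1,\xi)\,\gamma_t\,{\rm diag}(1,\xi)\ge0,\qquad
1-\tilde\gamma\ge{\rm diag}(\xi,1)\,(1-\gamma_t)\,{\rm diag}(\xi,1)\ge0 .
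\]
Since $\tau(\tilde\gamma)=\xi^2\tau(\gamma_t)$ and $m_1(\tilde\gamma)=\xi m_1(\gamma_t)$,
\[
\ell(\tilde\gamma)-\ell(\gamma_t)=-2sF_t+s^2\tau(\gamma_t)\le-sF_t .
\]
Also $\Phi_t(P_{t+1})\le\Phi_t(\bar P_t)+\eps_t\le\Phi_t(\tilde\gamma)+\eps_t$. We insert these two bounds in Eq.~(\ref{Fstep}), using Eq.~(\ref{Phiell}) for $P_{t+1}$ and $\tilde\gamma$. We also use $C\sqrt e\,\dn{b_t}\le se/8+C_2\dn{b_t}^2$. After enlarging $C_1$ so that $C_1\ge1$, the result is
\begin{equation}
\label{Frec}
F_{t+1}\le(1-s\beta)F_t+\beta\eps_t+C_2\beta\dn{b_t}^2+\big(s\beta/8+C_1\beta^2\big)e+C_1e^{3/2}.
\end{equation}

{\em Step 4: combination.} The constants $C_1$ and $C_2$ do not depend on $\beta\le1$. Choose
\[
a=\frac{s}{8C_1},\qquad a'=2C_2+1,\qquad \beta_0=\frac{a\kappa}2,\qquad
{\cal E}_t=F_t+a\eps_t+a'\dn{b_t}^2 .
\]
Suppose in addition that $\sqrt e\le s\beta/(16C_1)$. Add $a$ times Eq.~(\ref{epsrec}) to Eq.~(\ref{Frec}). The terms containing $e$ then total at most $s\beta e/2$. With $\dn{b_{t+1}}^2\le(1-\beta)\dn{b_t}^2$ we obtain
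\begin{align*}
{\cal E}_{t+1}&\le\Big(1-\frac{s\beta}2\Big)F_t+\Big[a(1-\kappa)+\beta+\frac{s\beta}2\Big]\eps_t
+\Big[a'(1-\beta)+C_2\beta+\frac{s\beta}2\Big]\dn{b_t}^2\\
&\le\Big(1-\frac{s\beta}2\Big){\cal E}_t .
\end{align*}
We have $ae_t\le{\cal E}_t\le a'e_t$. If $e_0\le c\beta^2$ with a sufficiently small $c$, both smallness conditions on $e_t$ therefore hold for all $t$ by induction. By Step 1, the left-hand side of Eq.~(\ref{main}) is at most $Ce_t$, and the theorem follows. $\square$

\section{Examples}
\label{sec:results}

The simplest application is a positron in a fixed potential, one of the cases computed in Ref.~\cite{torsti}. Here $k=1$, and the scheme reduces to that of Mandel and McCormick. By Theorem 1(b), it converges from every start whose Rayleigh quotient lies below the second eigenvalue and does not exceed $M+1$. For a positron trapped at a vacancy, the gap is set by the trap and the rate is independent of the supercell. For a delocalized positron the gap closes as the cell grows, and our bound deteriorates accordingly.

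In the Hartree model $v_{xc}=0$, so (A2) is trivial and (A3) holds with $s=1$. Theorem 2 then needs only a bounded self-consistent potential, a bounded Fermi level and a gap. To obtain an explicit family, take a bounded local potential $W$ with the periodicity of a cubic lattice, such that $T+W$ has a gap above its lowest bands. Fill these bands and put $W_{\rm ion}=W-v_H[n_*]$. The eigenvalues of a supercell are samples of the band energies, so the assumptions hold for all supercells with the same constants.

In the local-density approximation, (A2) holds if $n_*$ is bounded away from zero, as in a bulk solid. It suffices that $v_{xc}$ be twice continuously differentiable at positive densities, bounded near zero, and of at most quadratic growth. This includes the exchange potential proportional to $-n^{1/3}$. Assumption (A3) also has a sufficient condition that does not involve the size of the cell. The Coulomb part of $K$ is nonnegative, and $\|X\|_F^2\le\Omega(X)/g$. By Eq.~(\ref{pointwise}) we may therefore take
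\[
s=1-\frac2g\max_x|f(x)|\,n_*(x)
\]
whenever this number is positive. The proofs use no periodicity within the supercell. Defects and disorder are thus covered as long as (A1)--(A3) hold. A partly filled degenerate defect level is not covered.

Finally, the starting states need not be accurate. Suppose that their highest Ritz value in the starting potential satisfies the condition of Theorem 1(b). Then $\eps\le k\Lambda$. A total of $O(g^{-1}\log(k/\beta))$ extended cycles in that potential brings $\eps_0$ into the range required by Theorem 2.

\section{Summary and outlook}
\label{sec:conclusions}

We have shown that RQMG with a two-sided penalty functional converges at a rate set by the gap above the computed states. Degeneracies among these states have no effect on the bound, and no coarse grid has to represent them. For a stable insulator and a start in the range of Theorem 2, one V-cycle per potential update suffices. A fixed number of such steps gains each decade of accuracy, uniformly in the grid spacing, the number of levels and the size of the supercell. For a local potential, each step costs $O(Nk^2)$ operations and one solution of the Poisson equation.

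The results have limits. Theorem 2 is local, and its condition on the starting density concerns the total error, not the error per atom. The constants have not been optimized, and the scheme has not been tested numerically. We have proved that levels coarser than $h_0$ do no harm, but not that they accelerate the convergence.

Metals are the natural next case. There the Coulomb estimate of Lemma 4 fails, and a preconditioner of the Kerker type \cite{kerker,levitt} would have to be combined with fractional occupations and unconverged states.

\begin{thebibliography}{99}

\bibitem{kerker} G. P. Kerker, Phys. Rev. B {\bf 23}, 3082 (1981).
\bibitem{mandel} J. Mandel and S. McCormick, J. Comput. Phys. {\bf 80}, 442 (1989).
\bibitem{heiskanen} M. Heiskanen, T. Torsti, M. J. Puska, and R. M. Nieminen, Phys. Rev. B {\bf 63}, 245106 (2001).
\bibitem{torsti} T. Torsti, M. Heiskanen, M. J. Puska, and R. M. Nieminen, arXiv:cond-mat/0205056 (2002).
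\bibitem{cai} Z. Cai, J. Mandel, and S. McCormick, SIAM J. Numer. Anal. {\bf 34}, 178 (1997).
\bibitem{chan} T. F. Chan and I. Sharapov, Numer. Linear Algebra Appl. {\bf 9}, 1 (2002).
\bibitem{hetmaniuk} U. Hetmaniuk, Numer. Linear Algebra Appl. {\bf 14}, 563 (2007).
\bibitem{he} Y. He, Q. Hong, H. Xie, M. Yue, and C. You, arXiv:1705.03038 (2017).
\bibitem{liang} Q. Liang, W. Wang, and X. Xu, arXiv:2203.06327 (2022).
\bibitem{knyazev} A. V. Knyazev, SIAM J. Sci. Comput. {\bf 23}, 517 (2001).
\bibitem{kn} A. V. Knyazev and K. Neymeyr, Linear Algebra Appl. {\bf 358}, 95 (2003).
\bibitem{ovtchinnikov} E. Ovtchinnikov, Linear Algebra Appl. {\bf 415}, 140 (2006).
\bibitem{schneider} R. Schneider, T. Rohwedder, A. Neelov, and J. Blauert, arXiv:0805.1190 (2008).
\bibitem{elshiaty} Y. Elshiaty, S. Petra, J. P\"uschel, T. Stykel, and F.-J. Vanmaele, arXiv:2607.09517 (2026).
\bibitem{liu} X. Liu, Z. Wen, X. Wang, M. Ulbrich, and Y. Yuan, arXiv:1402.5052 (2014).
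\bibitem{ckl} E. Canc\`es, G. Kemlin, and A. Levitt, SIAM J. Matrix Anal. Appl. {\bf 42}, 243 (2021).
\bibitem{levitt} A. Levitt, arXiv:1810.03342 (2018).
\bibitem{lin} L. Lin and C. Yang, SIAM J. Sci. Comput. {\bf 35}, S277 (2013).
\bibitem{cl} E. Canc\`es and M. Lewin, Arch. Ration. Mech. Anal. {\bf 197}, 139 (2010).
\bibitem{payne} M. C. Payne, M. P. Teter, D. C. Allan, T. A. Arias, and J. D. Joannopoulos, Rev. Mod. Phys. {\bf 64}, 1045 (1992).
\bibitem{xu} J. Xu, SIAM Rev. {\bf 34}, 581 (1992).
\bibitem{oswald} P. Oswald, {\em Multilevel Finite Element Approximation} (Teubner, Stuttgart, 1994).
\bibitem{lehmann} N. J. Lehmann, Z. Angew. Math. Mech. {\bf 29}, 341 (1949).
\bibitem{oda} E. Canc\`es and C. Le Bris, Int. J. Quantum Chem. {\bf 79}, 82 (2000).
\bibitem{bach} V. Bach, J.-M. Barbaroux, B. Helffer, and H. Siedentop, Commun. Math. Phys. {\bf 201}, 445 (1999).
\bibitem{penn} D. R. Penn, Phys. Rev. {\bf 128}, 2093 (1962).
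\bibitem{cdl} E. Canc\`es, A. Deleurence, and M. Lewin, Commun. Math. Phys. {\bf 281}, 129 (2008).

\end{thebibliography}

\end{document}
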